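\documentclass[11pt,a4paper]{article}
\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{framed}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\lra}{$\ell_0$-\textsc{Low Rank Approximation}}
\newcommand{\greedy}{\textsc{Greedy}}

\title{A Simpler PTAS for $\ell_0$-Low Rank Approximation:\\ Voting over Sign Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \lra, one has to change as few entries of a matrix as possible so that its real rank becomes at most $k$. Cohen-Addad, Fan, Ghoshal, Lee, de Mesmay, Newman and Wang showed that a $(1+\eps)$-approximation can be computed in time $n^{2^{\poly(k/\eps)}}\poly(\tau)$, where $n$ bounds the dimensions of the matrix and $\tau$ the bitsize of its entries. We give a short proof of their theorem, which also lowers the running time to $n^{\poly(k/\eps)}\poly(\tau)$.

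The algorithm is the usual one for dense constraint satisfaction: guess the vectors of a few columns, let these columns vote on every row, and then fit the columns to the rows. The guess consists of real numbers, but the cost of the outcome depends only on the signs of polynomially many polynomials in these numbers. It is therefore enough to go through the sign patterns. We analyze the vote by sampling bases from one extremal distribution.
\end{abstract}

\section{Introduction}

Low rank approximation asks for a matrix $B$ of rank at most $k$ that is close to a given $n_R\times n_C$ matrix $A$. The singular value decomposition answers this question for the Frobenius norm. Other entrywise $\ell_p$ objectives call for approximation algorithms, and for fixed $k$, polynomial-time approximation schemes (PTASes) are known for $0<p<2$~\cite{BBB19} and for even $p>2$~\cite{ABH26}.

This paper is about \lra, in which the cost of $B$ is the number $\|A-B\|_0$ of nonzero entries of $A-B$. We write $\OPT$ for the least cost of a real matrix of rank at most $k$, and we set $n:=\max(n_R,n_C)$. The quantity $\OPT$ is the rigidity of $A$~\cite{Val77}, and the objective underlies robust PCA~\cite{CLMW11}. The problem is NP-hard already for $k=1$~\cite{GV18}.

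Bringmann, Kolev and Woodruff~\cite{BKW17} obtained a $\poly(k)$-approximation, and PTASes over domains of constant size followed in~\cite{BBB19,FGL19}. The real case was settled by Cohen-Addad, Fan, Ghoshal, Lee, de Mesmay, Newman and Wang~\cite{CFG24}, whose main theorem is a PTAS with running time $n^{2^{\poly(k/\eps)}}\poly(\tau)$. They asked whether this bound can be improved. We reprove their theorem with one exponential fewer.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every $k\in\mathbb{N}$ and $\eps\in(0,1]$, there is a deterministic algorithm that, given a rational $n_R\times n_C$ matrix $A$ with entries of bitsize at most $\tau$, computes in time $n^{\poly(k/\eps)}\poly(\tau)$ matrices $U\in\R^{n_R\times k}$ and $W\in\R^{n_C\times k}$ with $\|A-UW^\top\|_0\le(1+\eps)\OPT$.
\end{restatable}

As in~\cite{CFG24}, the output consists of real algebraic numbers, which are specified exactly through a Thom encoding (see Section~\ref{sec:prelim}). Since $\OPT\le n_Rn_C$, the theorem also gives additive error $\eps n_Rn_C$, so the additive scheme of~\cite{CFG24} becomes a consequence of the PTAS instead of a step towards it. We do not know whether a running time of the form $f(k,\eps)\poly(n,\tau)$ is possible.

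\subsection{Techniques}

\paragraph{Basic strategy.}
Think of every row $i$ and column $j$ as choosing vectors $u_i,w_j\in\R^k$, with a constraint $\langle u_i,w_j\rangle=A_{i,j}$ for each pair. Over a finite domain, dense problems of this kind are solved by sampling and voting~\cite{AKK95,KS09,BBB19,FGL19}. One guesses the optimal vectors on a small weighted set $S$ of columns, gives each row the vector that does best on $S$, and gives each column the vector that does best on all rows.

The obstacle over $\R$ is that there are infinitely many guesses, and most of the proof in~\cite{CFG24} serves to make the domain finite. It first builds an additive scheme from a supersaturation theorem, an enumeration of matroids and a dense Max-2-CSP solver. It then runs that scheme inside a hierarchy of blocks, superblocks and hyperblocks, and finishes with a vote analyzed through layers of columns. Our proof needs none of these constructions. It has two independent parts, and its only outside tools are Hoeffding's inequality and a textbook algorithm for polynomial systems.

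\paragraph{Guessing real vectors.}
We keep the domain infinite and regard the guessed vectors and weights as $\poly(k/\eps)$ real unknowns. Each decision of the two greedy steps either compares two sums of weights or asks whether a small determinant vanishes. For fixed $k$ and $\eps$, only polynomially many such tests can ever arise, and each is a polynomial of bounded degree in the unknowns. In bounded dimension, these polynomials have polynomially many sign patterns, and we try them all. Treating a sketch of an optimal factor as real unknowns is an idea of Razenshteyn, Song and Woodruff~\cite{RSW16}. Sign patterns were used to enumerate the discrete choices in PCA with outliers, in bounded ambient dimension, by Fomin, Golovach, Panolan and Simonov~\cite{FGPS19}.

\paragraph{Voting without layers.}
A uniform sample of columns does not work, since some direction of $\R^k$ may be visible to only a few of them. We sample whole \emph{bases} among the optimal column vectors, from the distribution that maximizes the product of the marginals. One exchange argument shows that every basis in its support, weighted by inverse marginals, measures all relevant Hamming distances within a factor $k$. Averaging $\poly(k/\eps)$ such bases makes the vote accurate. The resulting Lemma~\ref{lem:vote} replaces the layers and the voting lemma of~\cite[Section~4]{CFG24}.

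These marginals are classical. They form Fujishige's lexicographically optimal base~\cite{Fuj80}, and they are Thorup's ideal loads~\cite{Tho07} (see~\cite{AK25} for matroids). Related importance sampling is used to sparsify codes and matroids~\cite{KPS24,Qua24}. In the analysis, we estimate differences of costs, as is done in active $\ell_1$ regression~\cite{CD21,PPP21}, and our union bound is a sample compression argument~\cite{LW86}.

\section{Preliminaries}\label{sec:prelim}

We denote the $i$th rows of $A$, $U$, $W$ and $X$ by $a_i$, $u_i$, $w_i$ and $x_i$, viewed as column vectors. For a vector $\omega$ of nonnegative weights, let
\[
\|y\|_\omega:=\sum_{j:\,y_j\ne0}\omega_j .
\]
This quantity is linear in $\omega$ and satisfies the triangle inequality in $y$.

\paragraph{Algorithms for sign patterns.}
The \emph{sign pattern} of a list $\calP=(P_1,\dots,P_m)$ of polynomials at a point $z\in\R^N$ is the vector of signs of $P_1(z),\dots,P_m(z)$ in $\{-,0,+\}^m$. A \emph{real univariate representation} writes a point as $(g_1(\theta),\dots,g_N(\theta))/g_0(\theta)$. Here the $g_\ell$ are integer polynomials, and $\theta$ is a real root of an integer polynomial $f$, identified by the signs of the derivatives of $f$ at $\theta$ (its \emph{Thom encoding}).

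\begin{theorem}[{\cite{BPR96}; see \cite[Chapter~13, in particular Theorem~13.22]{BPR06}}]\label{thm:signs}
Let $\calP$ be a list of $m$ polynomials in $N$ variables, of degree at most $d\ge2$ and with integer coefficients of bitsize at most $L$. In time $(md)^{O(N)}\poly(L)$, one can list all sign patterns that $\calP$ takes on $\R^N$. In the same time, one can compute a real univariate representation of a point at which $\calP$ takes a given listed pattern.
\end{theorem}

\paragraph{Basic solutions.}
Consider a linear system $My=b$ in $k$ unknowns, which may be inconsistent. A \emph{pivot} is a pair $(I,K)$ of a set of equations and a set of unknowns with $|I|=|K|$. It is \emph{regular} if $\det M_{I,K}\neq0$, where the empty determinant is $1$. The \emph{basic solution} of a regular pivot equals $M_{I,K}^{-1}b_I$ on $K$ and zero elsewhere.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(1)]
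\item For every $y\in\R^k$, some basic solution satisfies all the equations that $y$ satisfies.
\item Knowing which minors of $(M\mid b)$ vanish, one can tell which pivots are regular and which equations their basic solutions satisfy.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be the set of equations satisfied by $y$, and take a regular pivot $(I,K)$ with $I\subseteq Z$ and $|I|=\operatorname{rank}M_Z$. As the equations in $Z$ are consistent, they are linear combinations of those in $I$, which the basic solution satisfies.

(2) Regularity is the nonvanishing of a minor. If $y$ is the basic solution of $(I,K)$ and $z\notin I$, then the minor with rows $I\cup\{z\}$ and columns $K$ and $b$ equals $\pm(b_z-(My)_z)\det M_{I,K}$.
\end{proof}

\paragraph{Concentration.}
Hoeffding's inequality~\cite{Hoe63} states that a sum of at most $t$ independent random variables of mean zero, each confined to an interval of length $\ell$, exceeds $\lambda>0$ with probability at most $\exp(-2\lambda^2/(t\ell^2))$.

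\section{A polynomial-time approximation scheme}

This section contains the whole proof of Theorem~\ref{thm:main}.

\mainthm*

\paragraph{Algorithm and analysis.}
We may assume $1\le k<\min(n_R,n_C)$, since the other cases are trivial. Set
\[
t:=\big\lceil 2^{12}k^3\eps^{-2}\ln(2k/\eps)\big\rceil\qquad\text{and}\qquad s:=kt .
\]
The algorithm appears in Figure~\ref{fig:alg}. The list $\calP_S$ and the cost of a sign pattern, which it refers to, are defined in Phase~2 below.

\begin{figure}[t]
\begin{framed}
\noindent\textbf{Procedure} $\greedy(S,X,\omega)$, for $S\subseteq[n_C]$, $X\in\R^{S\times k}$ and $\omega\in\R^S$.
\begin{enumerate}[(a)]
\item For each row $i$, consider the system $\langle x_j,u\rangle=A_{i,j}$ $(j\in S)$, in which equation $j$ has weight $\omega_j$. Let $u_i$ be the basic solution whose violated equations have the least total weight.
\item For each column $j$, consider the system $\langle u_i,w\rangle=A_{i,j}$ $(i\in[n_R])$. Let $w_j$ be the basic solution that violates the fewest equations.
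\end{enumerate}
Break ties by the lexicographic order on pivots, and return $(U,W)$.

\medskip
\noindent\textbf{Main algorithm.}
\begin{enumerate}[(1)]
\item For every nonempty $S\subseteq[n_C]$ with $|S|\le s$, list the sign patterns of $\calP_S$ and compute the cost of each.
\item Take a set $S$ and a pattern of least cost, compute a point $(X,\omega)$ with this pattern, and output $\greedy(S,X,\omega)$.
\end{enumerate}
\end{framed}
\caption{The approximation scheme.}\label{fig:alg}
\end{figure}

The following lemma, proved in Section~\ref{sec:vote}, says that $s$ columns are enough for the vote.

\begin{restatable}{lemma}{votelem}\label{lem:vote}
Let $A\in\R^{n_R\times n_C}$ and $U^*\in\R^{n_R\times k}$, and let $W^*\in\R^{n_C\times k}$ have rank $k$. There is a nonzero $\omega\in\R_{\ge0}^{n_C}$, with at most $s$ nonzero coordinates, such that the following holds. If each row $u_i$ of $U$ minimizes $\|a_i-W^*u\|_\omega$ over $u\in\R^k$, then
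\[
\|A-UW^{*\top}\|_0\le(1+\eps)\,\|A-U^*W^{*\top}\|_0 .
\]
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show first that \greedy\ succeeds on some input, and then that the algorithm finds an input that is at least as good.

\paragraph{Phase 1: Some guess is good.}
Write an optimal solution as $U^*W^{*\top}$, where the columns of $W^*$ form a basis of a $k$-dimensional space containing its row space. Let $\omega$ be given by Lemma~\ref{lem:vote}, let $S$ be its support, and let $X$ consist of the rows of $W^*$ indexed by $S$. Run $\greedy(S,X,\omega|_S)$. By Lemma~\ref{lem:basic}(1), each $u_i$ chosen in step~(a) minimizes $\|a_i-W^*u\|_\omega$ over all of $\R^k$. For the same reason, step~(b) finds a best $W$ for this $U$. Hence
\begin{equation}\label{eq:good}
\|A-UW^\top\|_0\le\|A-UW^{*\top}\|_0\le(1+\eps)\OPT .
\end{equation}

\paragraph{Phase 2: Only signs matter.}
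Fix $S$ and treat the entries of $X$ and $\omega$ as variables. For a row $i$ and a pivot $\pi=(I,K)$ of its system in step~(a), let $D_\pi:=\det X_{I,K}$. By Cramer's rule, whenever $D_\pi\ne0$ the basic solution is $v_{i,\pi}/D_\pi$, where $v_{i,\pi}$ is a fixed vector of polynomials in $X$ of degree less than $k$. For a column $j$, let $G_j$ be the matrix with $k+1$ columns that has the row
\[
\big(\,v_{i,\pi}^\top\ \big|\ D_\pi A_{i,j}\,\big)
\]
for every pair $(i,\pi)$. The list $\calP_S$ consists of
\begin{enumerate}[(i)]
\item the differences $\sum_{j\in Z}\omega_j-\sum_{j\in Z'}\omega_j$ for all $Z,Z'\subseteq S$;
\item the minors of $(X\mid a_i|_S)$ for all rows $i$;
\item the minors of $G_j$ for all columns $j$.
\end{enumerate}

Suppose that we are told only the sign pattern of $\calP_S$ at $(X,\omega)$. By Lemma~\ref{lem:basic}(2), the signs of (ii) show which pivots of row $i$ are regular and which equations their basic solutions violate. The signs of (i) compare the weights of these sets of equations. Thus we know the pivot $\pi_i$ chosen in step~(a).

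The $i$th row of the augmented matrix of column $j$ in step~(b) is $(u_i^\top\mid A_{i,j})$. This is row $(i,\pi_i)$ of $G_j$ divided by the nonzero number $D_{\pi_i}$, so the signs of (iii) show which minors of the augmented matrix vanish. By Lemma~\ref{lem:basic}(2) again, we know the pivot chosen in step~(b) and the equations that $w_j$ violates.

The sign pattern therefore determines $\|A-UW^\top\|_0$, and we call this number the \emph{cost} of the pattern. The pattern of the point from Phase~1 is among those listed in step~(1). By~\eqref{eq:good}, the output has cost at most $(1+\eps)\OPT$.

\paragraph{Total running time.}
A system in step~(a) has at most $2^{s+k}\le4^s$ pivots, so $G_j$ has at most $n4^s$ rows. Hence $\calP_S$ consists of $(n2^s)^{O(k)}$ polynomials of degree at most $k(k+1)$ in at most $(k+1)s$ variables. Each involves $O(k^2)$ entries of $A$, so after clearing denominators its coefficients have bitsize $\poly(k)\tau$. Phase~2 computes the cost of one pattern in time $(n2^s)^{O(k)}$. There are at most $n^s$ sets $S$, and Theorem~\ref{thm:signs} bounds the total time by
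\[
n^s\cdot(n2^s)^{O(k^2s)}\poly(\tau)=n^{\poly(k/\eps)}\poly(\tau).
\]
In step~(2), all pivots are known from the pattern. By Cramer's rule, each entry of $U$ and $W$ is then an explicit quotient of polynomials in $X$ of degree $O(k^2)$. Substituting the real univariate representation of $X$ writes it, within the same time bound, as a quotient of integer polynomials evaluated at the Thom-encoded number $\theta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:vote}}\label{sec:vote}

We recall the statement.

\votelem*

\begin{proof}
Write $W$ for $W^*$. A column $j$ of $A$ with $w_j=0$ has the same number of errors for every $U$. We give such columns weight zero and delete them, so that from now on every $w_j$ is nonzero. Let $V:=\{Wu:u\in\R^k\}$. A \emph{basis} is a set $T\subseteq[n_C]$ such that $(w_j)_{j\in T}$ is a basis of $\R^k$.

\paragraph{Choosing the sample.}
Among all probability distributions of a random basis $T$, fix one that maximizes $\prod_jq_j$, where $q_j:=\Pr[j\in T]$. A maximizer exists by compactness. All its $q_j$ are positive, because every index lies in some basis. Define a random weight vector $\beta$ and a deterministic function $h$ on $V$ by
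\[
\beta_j:=\frac{\mathbf 1[j\in T]}{q_j},\qquad h(c):=\max_{j:\,c_j\neq0}\frac1{q_j},\qquad h(0):=0 .
\]
Then $\E\|y\|_\beta=\|y\|_0$ for every vector $y$.

\begin{claim}\label{cl:basis}
For every basis $T$ of positive probability and every $c\in V$, we have $h(c)\le\|c\|_\beta\le k\,h(c)$.
\end{claim}

\begin{proof}[Proof of the claim]
The sum $\|c\|_\beta$ has at most $k$ nonzero terms, each at most $h(c)$. For the lower bound, let $c\ne0$ and let $j$ attain the maximum in $h(c)$. We may assume $j\notin T$, since otherwise $h(c)$ is one of the terms. Write $w_j=\sum_{\ell\in T}\alpha_\ell w_\ell$. Then $0\ne c_j=\sum_{\ell\in T}\alpha_\ell c_\ell$, so some $\ell\in T$ has $\alpha_\ell\neq0$ and $c_\ell\neq0$. In particular, $T':=(T\setminus\{\ell\})\cup\{j\}$ is a basis. Moving a small probability $\eta$ from $T$ to $T'$ replaces the factor $q_\ell q_j$ by $(q_\ell-\eta)(q_j+\eta)$, which would be larger if $q_\ell>q_j$. Hence $q_\ell\le q_j$, and $\|c\|_\beta\ge1/q_\ell\ge h(c)$.
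\end{proof}

Draw independent copies $T_1,\dots,T_t$ of $T$, with weight vectors $\beta^1,\dots,\beta^t$, and let $\omega:=\frac1t\sum_r\beta^r$. Its support $S=T_1\cup\dots\cup T_t$ has size at most $s$.

\paragraph{The vote on one row.}
Fix a row $i$ and let $e:=a_i-Wu_i^*$. If the row chooses $u$, its residual is $e-c$, where $c=W(u-u_i^*)\in V$. The true excess cost of this choice, and its estimate under weights $\nu$, are
\[
\Delta(c):=\|e-c\|_0-\|e\|_0\qquad\text{and}\qquad\Delta_\nu(c):=\|e-c\|_\nu-\|e\|_\nu .
\]
By the triangle inequality and Claim~\ref{cl:basis},
\begin{equation}\label{eq:range}
|\Delta_\beta(c)|\le\|c\|_\beta\le k\,h(c),\qquad\E\,\Delta_\beta(c)=\Delta(c),\qquad\text{and so}\quad|\Delta(c)|\le k\,h(c).
\end{equation}
Among the minimizers of $\Delta_\omega$ on $V$, let $\hat c$ be one with the largest $\Delta$. It suffices to prove
\begin{equation}\label{eq:goal}
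\E\,\Delta(\hat c)\le\eps\|e\|_0 .
\end{equation}
Indeed, summing~\eqref{eq:goal} over the rows shows that some outcome $\omega$ has the required property, however ties are broken.

Since $\Delta_\omega(\hat c)\le\Delta_\omega(0)=0$, Claim~\ref{cl:basis} gives, for every outcome,
\begin{equation}\label{eq:height}
h(\hat c)\le\|\hat c\|_\omega\le\|e-\hat c\|_\omega+\|e\|_\omega\le2\|e\|_\omega .
\end{equation}

For a basis $J$, let $c^J$ be the unique vector of $V$ that agrees with $e$ on $J$. Then $\hat c=c^J$ for some basis $J\subseteq S$. Otherwise, the set $Z:=\{j\in S:\hat c_j=e_j\}$ contains no basis, so some nonzero $c\in V$ vanishes on $Z$. This $c$ does not vanish on $T_1\subseteq S$. Adding a suitable multiple of $c$ to $\hat c$ would thus enlarge $Z$, contradicting the minimality of $\Delta_\omega(\hat c)$.

Let $\calE$ be the event that $\Delta(c^J)-\Delta_\omega(c^J)>\frac\eps4h(c^J)$ for some basis $J\subseteq S$.

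\begin{claim}\label{cl:rare}
For every $r$ and every value of $T_r$, we have $\Pr[\calE\mid T_r]\le\eps/(4k)$.
\end{claim}

\begin{proof}[Proof of the claim]
List the elements of $T_1,\dots,T_t$, each basis in increasing order, as one sequence of length $kt$. We take a union bound over the at most $(kt)^k$ choices of $k$ positions in this sequence. Fix such a choice, and let $J$ be the set of indices found there. Condition on $T_r$ and on the at most $k$ sampled bases that cover these positions. This fixes $J$. We may assume that $J$ is a basis and that $c:=c^J\ne0$, since otherwise $J$ cannot witness $\calE$. If it does witness $\calE$, then
\[
\sum_{\rho=1}^t\big(\Delta(c)-\Delta_{\beta^\rho}(c)\big)>\frac{\eps t}{4}\,h(c).
\]
By~\eqref{eq:range}, the at most $k+1$ conditioned terms add up to at most $2k(k+1)h(c)\le\frac{\eps t}8h(c)$. The other terms are independent, have mean zero, and lie in an interval of length $2k\,h(c)$. By Hoeffding's inequality, their sum exceeds $\frac{\eps t}8h(c)$ with probability at most
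\[
\exp\Big(-\frac{\eps^2t}{128k^2}\Big)\le(2k/\eps)^{-32k}.
\]
As $kt\le(2k/\eps)^{18}$, the union bound gives $(2k/\eps)^{-14k}\le\eps/(4k)$.
\end{proof}

\paragraph{Finishing the proof.}
If $\calE$ does not occur, then $\Delta(\hat c)\le\Delta(\hat c)-\Delta_\omega(\hat c)\le\frac\eps4h(\hat c)$. If it does, we still have $\Delta(\hat c)\le k\,h(\hat c)$ by~\eqref{eq:range}. Together with~\eqref{eq:height}, this yields
\[
\Delta(\hat c)\le\Big(\frac\eps2+2k\,\mathbf 1_\calE\Big)\|e\|_\omega .
\]
Now $\E\|e\|_\omega=\|e\|_0$. Since $\beta^r$ depends only on $T_r$, Claim~\ref{cl:rare} gives
\[
\E\big[\mathbf 1_\calE\|e\|_\omega\big]=\frac1t\sum_{r=1}^t\E\Big[\|e\|_{\beta^r}\Pr[\calE\mid T_r]\Big]\le\frac\eps{4k}\|e\|_0 .
\]
Therefore $\E\,\Delta(\hat c)\le\frac\eps2\|e\|_0+\frac\eps2\|e\|_0$, which is~\eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{CLMW11}

\bibitem[ABH26]{ABH26}
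Prashanti Anderson, Ainesh Bakshi, and Samuel~B. Hopkins.
Entrywise low-rank approximation and matrix $p\to q$ norms via global correlation rounding.
arXiv:2604.22699, 2026.

\bibitem[AK25]{AK25}
Pavel Arkhipov and Vladimir Kolmogorov.
Matroid base packings: Improved dynamic matroid density and combinatorics of tree packings.
arXiv:2511.13205, 2025.

\bibitem[AKK95]{AKK95}
Sanjeev Arora, David Karger, and Marek Karpinski.
Polynomial time approximation schemes for dense instances of NP-hard problems.
In \emph{STOC}, pages 284--293, 1995.

\bibitem[BBB$^+$19]{BBB19}
Frank Ban, Vijay Bhattiprolu, Karl Bringmann, Pavel Kolev, Euiwoong Lee, and David~P. Woodruff.
A PTAS for $\ell_p$-low rank approximation.
In \emph{SODA}, pages 747--766, 2019.

\bibitem[BKW17]{BKW17}
Karl Bringmann, Pavel Kolev, and David~P. Woodruff.
Approximation algorithms for $\ell_0$-low rank approximation.
In \emph{NeurIPS}, 2017.

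\bibitem[BPR96]{BPR96}
Saugata Basu, Richard Pollack, and Marie-Fran\c{c}oise Roy.
On the combinatorial and algebraic complexity of quantifier elimination.
\emph{Journal of the ACM}, 43(6):1002--1045, 1996.

\bibitem[BPR06]{BPR06}
Saugata Basu, Richard Pollack, and Marie-Fran\c{c}oise Roy.
\emph{Algorithms in Real Algebraic Geometry}.
Springer, second edition, 2006.

\bibitem[CD21]{CD21}
Xue Chen and Micha{\l} Derezi\'nski.
Query complexity of least absolute deviation regression via robust uniform convergence.
In \emph{COLT}, 2021.

\bibitem[CFG$^+$24]{CFG24}
Vincent Cohen-Addad, Chenglin Fan, Suprovat Ghoshal, Euiwoong Lee, Arnaud de~Mesmay, Alantha Newman, and Tony~Chang Wang.
A PTAS for $\ell_0$-low rank approximation: Solving dense CSPs over reals.
In \emph{SODA}, 2024. arXiv:2311.00892.

\bibitem[CLMW11]{CLMW11}
Emmanuel~J. Cand\`es, Xiaodong Li, Yi~Ma, and John Wright.
Robust principal component analysis?
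\emph{Journal of the ACM}, 58(3):1--37, 2011.

\bibitem[FGL$^+$19]{FGL19}
Fedor~V. Fomin, Petr~A. Golovach, Daniel Lokshtanov, Fahad Panolan, and Saket Saurabh.
Approximation schemes for low-rank binary matrix approximation problems.
\emph{ACM Transactions on Algorithms}, 16(1):1--39, 2019.

\bibitem[FGPS19]{FGPS19}
Fedor~V. Fomin, Petr~A. Golovach, Fahad Panolan, and Kirill Simonov.
Refined complexity of PCA with outliers.
arXiv:1905.04124, 2019.

\bibitem[Fuj80]{Fuj80}
Satoru Fujishige.
Lexicographically optimal base of a polymatroid with respect to a weight vector.
\emph{Mathematics of Operations Research}, 5(2):186--196, 1980.

\bibitem[GV18]{GV18}
Nicolas Gillis and Stephen~A. Vavasis.
On the complexity of robust PCA and $\ell_1$-norm low-rank matrix approximation.
\emph{Mathematics of Operations Research}, 43(4):1072--1084, 2018.

\bibitem[Hoe63]{Hoe63}
Wassily Hoeffding.
Probability inequalities for sums of bounded random variables.
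\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[KPS24]{KPS24}
Sanjeev Khanna, Aaron Putterman, and Madhu Sudan.
Code sparsification and its applications.
In \emph{SODA}, 2024.

\bibitem[KS09]{KS09}
Marek Karpinski and Warren Schudy.
Linear time approximation schemes for the Gale--Berlekamp game and related minimization problems.
In \emph{STOC}, pages 313--322, 2009.

\bibitem[LW86]{LW86}
Nick Littlestone and Manfred~K. Warmuth.
Relating data compression and learnability.
Manuscript, 1986.

\bibitem[PPP21]{PPP21}
Aditya Parulekar, Advait Parulekar, and Eric Price.
$L_1$ regression with Lewis weights subsampling.
In \emph{APPROX/RANDOM}, 2021.

\bibitem[Qua24]{Qua24}
Kent Quanrud.
Quotient sparsification for submodular functions.
In \emph{SODA}, 2024.

\bibitem[RSW16]{RSW16}
Ilya Razenshteyn, Zhao Song, and David~P. Woodruff.
Weighted low rank approximations with provable guarantees.
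In \emph{STOC}, pages 250--263, 2016.

\bibitem[Tho07]{Tho07}
Mikkel Thorup.
Fully-dynamic min-cut.
\emph{Combinatorica}, 27(1):91--127, 2007.

\bibitem[Val77]{Val77}
Leslie~G. Valiant.
Graph-theoretic arguments in low-level complexity.
In \emph{MFCS}, pages 162--176, 1977.

\end{thebibliography}
\end{document}
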